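# The Continuity of the KK-Pairing: A Proof by Eilenberg Swindle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schochet's theorem that the Kasparov pairing is jointly continuous in the Salinas topology. It applies to all separable $C^*$-algebras. The main step is an Eilenberg swindle, which bounds the distance from a class to zero by twice the size of the off-diagonal part of any cycle representing it. No absorption theorem, Baire category argument, or auxiliary topology is needed.

## 1. Introduction

The Kasparov groups $KK_*(A,B)$ of separable $C^*$-algebras carry a topology, studied by Salinas [10], in which two classes are close when they can be represented by extensions that are close in the point-norm sense. The main theorem of Schochet [11, Theorem 6.8] says that the pairing
$$
KK_*(A_1,B_1\otimes D)\times KK_*(D\otimes A_2,B_2)\xrightarrow{\ \otimes_D\ }KK_*(A_1\otimes A_2,B_1\otimes B_2)
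$$
is jointly continuous in this topology when the algebras in the first variable are $K$-nuclear. Dadarlat [7], building on unpublished work of Pimsner, removed that hypothesis.

Pimsner observed that joint continuity follows formally once convergent sequences are described as $KK$-classes with coefficients in an algebra of sequences. The difficulty lies in proving that description, and in particular in passing from such a class to representatives that converge in norm. Dadarlat's approach uses absorbing representations and the stable uniqueness theorem. We show that this passage can be made by bracketing one infinite direct sum in two ways (Proposition 3.1). The outcome is an elementary proof of joint continuity without $K$-nuclearity, Theorem 4.1.

Here is the plan. In §2 we recall the topology and list the facts about $KK$ that we use. In §3 we prove two estimates and use them to describe the sequences that tend to zero. Section 4 contains the main theorem and a comparison with earlier proofs. In §5, which the main theorem does not use, we recover the descriptions of the topology as a quotient of the space of extensions and of Cuntz's space of homomorphisms.

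Several debts should be made explicit. Theorems 3.3 and 4.1 and the results of §5 are known [7, 10, 11], and only the route to them is offered as new. The sequence criterion and the diagonal argument of §4 are Pimsner's [7, Lemma 3.1]. Proposition 3.2 is an argument of Arveson [1], whose lifting results serve the same purpose in [7]. The swindle is a classical device, familiar for instance from the proof of Voiculescu's theorem. Our contribution is its use in Proposition 3.1.

Throughout, $C^*$-algebras other than multiplier and corona algebras are separable, gradings are trivial, and tensor products are minimal. We identify $\mathcal M(B\otimes\mathcal K)$ with the adjointable operators on the standard Hilbert module $H_B$, and call the elements of $B\otimes\mathcal K$ *compact*. The quotient map onto the corona algebra $\mathcal Q(B\otimes\mathcal K)$ is written $\pi$. A finite or countable sum of copies of $H_B$ is identified with $H_B$ by a unitary, whose choice affects neither classes nor norms. Convergence of maps always means pointwise convergence in norm.

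## 2. The Salinas topology

This section fixes notation and records the standard material on which the proof rests.

An *extension* will mean a $*$-homomorphism $\tau:A\to\mathcal Q(B\otimes\mathcal K)$ that lifts to a completely positive contraction $A\to\mathcal M(B\otimes\mathcal K)$. It is *trivial* if it lifts to a $*$-homomorphism. A *cycle* is a $*$-homomorphism
$$
\rho=\begin{pmatrix}\varphi&*\\ *&\psi\end{pmatrix}:A\longrightarrow M_2(\mathcal M(B\otimes\mathcal K))
$$
whose off-diagonal entries take compact values. In that case $\pi\varphi$ is an extension.

We use three facts, all due to Kasparov [9].

**(K1)** $KK_1(A,B)$ is naturally the group of classes of extensions under direct sum. Two extensions have the same class exactly when, after a trivial extension is added to each, they are conjugate by a unitary of $\mathcal M(B\otimes\mathcal K)$. Every class has the form $[\pi\varphi]$ for some cycle $\rho$. See [2, §§15.7, 17.6].

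**(K2)** There is a Bott isomorphism $KK_0(A,B)\cong KK_1(SA,B)$, natural in $B$, where $SA=C_0(\mathbb R)\otimes A$. See [2, §19.2].

**(K3)** The pairing $\otimes_D$ is bilinear. For $*$-homomorphisms $f:B_1\to B_1'$ and $g:B_2\to B_2'$ it satisfies
$$
(f\otimes g)_*(x\otimes_Dy)=\big((f\otimes 1_D)_*x\big)\otimes_D(g_*y).
$$
See [2, §18.9].

Choose a dense sequence $(a_i)$ of nonzero elements of $A$. For linear contractions $f,g$ from $A$ to a $C^*$-algebra, put
$$
\mu(f,g)=\sum_i\frac{\|f(a_i)-g(a_i)\|}{2^i\|a_i\|}.
$$
Then $\mu(f_n,g_n)\to0$ if and only if $f_n-g_n\to0$. The *Salinas topology* on $KK_1(A,B)$ is given by
$$
\hat\mu(x,x')=\inf\{\mu(\tau,\tau'):[\tau]=x,\ [\tau']=x'\}.
$$
It is carried over to $KK_0(A,B)$ by (K2), and $KK_*=KK_0\oplus KK_1$ has the product topology. Adding the same injective trivial extension to $\tau$ and $\tau'$ does not change their distance, so it makes no difference whether extensions are required to be essential.

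**Proposition 2.1.** *The function $\hat\mu$ is a translation invariant pseudometric, and*
$$
\hat\mu(x,0)=\inf\{\mu(\tau,\tau'):[\tau]=x,\ \tau'\text{ trivial}\}.
$$

*Proof.* Clearly $\hat\mu$ is symmetric and $\hat\mu(x,x)=0$. Taking direct sums gives
$$
\hat\mu(x+y,x'+y')\le\hat\mu(x,x')+\hat\mu(y,y').
$$
So neither translation by $y$ nor translation by $-y$ increases $\hat\mu$, which proves invariance. It follows that
$$
\hat\mu(x,z)=\hat\mu(x+y,y+z)\le\hat\mu(x,y)+\hat\mu(y,z).
$$
Finally, if $[\tau']=0$, then by (K1) there is a trivial $\tau_0$ such that $\tau'\oplus\tau_0$ is trivial. Since $[\tau\oplus\tau_0]=[\tau]$ and $\mu(\tau\oplus\tau_0,\tau'\oplus\tau_0)=\mu(\tau,\tau')$, the formula follows. ∎

## 3. Sequences tending to zero

We now relate the distance $\hat\mu(x,0)$, which is measured in the corona algebra, to norms in the multiplier algebra. There is one estimate in each direction. The first is the heart of the proof.

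**Proposition 3.1.** *Let $\rho$ be a cycle with diagonal entries $\varphi$ and $\psi$. Then*
$$
\hat\mu([\pi\varphi],0)\le 2\,\mu(\rho,\varphi\oplus\psi).
$$

*Proof.* Let $\rho'$ be the conjugate of $\rho$ by the unitary that exchanges the two copies of $H_B$. It is a $*$-homomorphism with diagonal $\psi\oplus\varphi$. On $H_B\oplus H_B\oplus\cdots$ consider
$$
R=\rho\oplus\rho\oplus\rho\oplus\cdots,\qquad T=\varphi\oplus\rho'\oplus\rho'\oplus\cdots.
$$
Since $R$ is a $*$-homomorphism, $\pi R$ is a trivial extension. Since $T$ is the direct sum of $\varphi$ and a $*$-homomorphism, $\pi T$ is an extension of class $[\pi\varphi]$.

The maps $R$ and $T$ have the same diagonal, namely
$$
\Delta=(\varphi\oplus\psi)\oplus(\varphi\oplus\psi)\oplus\cdots=\varphi\oplus(\psi\oplus\varphi)\oplus(\psi\oplus\varphi)\oplus\cdots.
$$
The norm of a block diagonal operator is the supremum of the norms of its blocks. Hence, for every $a\in A$,
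$$
\|R(a)-\Delta(a)\|=\|T(a)-\Delta(a)\|=\|\rho(a)-\varphi(a)\oplus\psi(a)\|.
$$
Therefore $\mu(\pi T,\pi R)\le\mu(T,R)\le2\mu(\rho,\varphi\oplus\psi)$. ∎

The map $\pi\Delta$ need not be an extension. It does not have to be, since $\Delta$ enters only through the triangle inequality.

The second estimate comes from [1], and we include its proof.

**Proposition 3.2.** *Let $\tau$ be an extension, let $\sigma:A\to\mathcal M(B\otimes\mathcal K)$ be a $*$-homomorphism, and let $\epsilon>0$. Then $\tau$ has a completely positive contractive lift $\varphi$ with*
$$
\mu(\varphi,\sigma)<\mu(\tau,\pi\sigma)+\epsilon.
$$

*Proof.* Let $\theta$ be any completely positive contractive lift of $\tau$. Choose a quasicentral approximate unit [1, §1], that is, an approximate unit $(u_k)$ of $B\otimes\mathcal K$ with $0\le u_k\le1$ and $\|[u_k,\sigma(a)]\|\to0$ for all $a\in A$. Put $v_k=u_k^{1/2}$, $w_k=(1-u_k)^{1/2}$, and
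$$
\varphi_k(a)=v_k\sigma(a)v_k+w_k\theta(a)w_k.
$$
This is a completely positive contraction because $v_k^2+w_k^2=1$. It lifts $\tau$ because $\pi(v_k)=0$ and $\pi(w_k)=1$.

By polynomial approximation of the square root, $v_k$ and $w_k$ asymptotically commute with $\sigma(a)$. Thus $v_k\sigma(a)v_k+w_k\sigma(a)w_k\to\sigma(a)$. For every compact $b$ we have $w_kb\to0$, and so
$$
\limsup_k\|\varphi_k(a)-\sigma(a)\|=\limsup_k\|w_k(\theta(a)-\sigma(a))w_k\|\le\|\theta(a)-\sigma(a)+b\|.
$$
The infimum of the right side over $b$ is $\|\tau(a)-\pi\sigma(a)\|$. The $i$-th term of the series defining $\mu$ is at most $2^{1-i}$, so we may sum over the $a_i$ to obtain $\limsup_k\mu(\varphi_k,\sigma)\le\mu(\tau,\pi\sigma)$. Take $\varphi=\varphi_k$ with $k$ large. ∎

Let $c_0=C_0(\mathbb N)$. For $X\in KK_*(A,c_0\otimes B)$, write $X(n)\in KK_*(A,B)$ for the image of $X$ under evaluation at $n$. The algebra $c_0\otimes B\otimes\mathcal K$ consists of the sequences in $B\otimes\mathcal K$ that tend to zero. Its multiplier algebra consists of all bounded sequences in $\mathcal M(B\otimes\mathcal K)$. If an extension of class $X$ has the lift $(\varphi_n)_n$, then $X(n)=[\pi\varphi_n]$.

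**Theorem 3.3.** *Let $j\in\{0,1\}$. A sequence $(x_n)$ in $KK_j(A,B)$ tends to zero if and only if there is $X\in KK_j(A,c_0\otimes B)$ with $X(n)=x_n$ for all $n$.*

*Proof.* By (K2) we may assume that $j=1$.

Suppose that $X$ exists, and represent it by a cycle $\rho=(\rho_n)_n$. Each $\rho_n$ is a cycle, with diagonal entries $\varphi_n,\psi_n$ say, and $[\pi\varphi_n]=x_n$. The off-diagonal entries of $\rho(a)$ lie in $c_0\otimes B\otimes\mathcal K$, so $\rho_n-\varphi_n\oplus\psi_n\to0$. Proposition 3.1 gives $x_n\to0$.

Conversely, suppose that $x_n\to0$. Proposition 2.1 provides extensions $\tau_n$ of class $x_n$ and $*$-homomorphisms $\sigma_n$ with $\mu(\tau_n,\pi\sigma_n)\to0$. Proposition 3.2 then provides completely positive contractive lifts $\varphi_n$ of $\tau_n$ with $\varphi_n-\sigma_n\to0$. For $a,a'\in A$, consider
$$
\varphi_n(aa')-\varphi_n(a)\varphi_n(a').
$$
These elements are compact because $\tau_n$ is multiplicative. They tend to zero because $\sigma_n$ is multiplicative and $\varphi_n-\sigma_n\to0$. Hence the completely positive contraction
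$$
(\varphi_n)_n:A\longrightarrow\mathcal M(c_0\otimes B\otimes\mathcal K)
$$
is multiplicative modulo $c_0\otimes B\otimes\mathcal K$. It defines an extension whose class $X$ satisfies $X(n)=x_n$. ∎

## 4. Continuity of the pairing

The main theorem now follows by Pimsner's diagonal argument.

**Theorem 4.1.** *For all separable $C^*$-algebras $A_1,A_2,B_1,B_2,D$, the map*
$$
KK_*(A_1,B_1\otimes D)\times KK_*(D\otimes A_2,B_2)\xrightarrow{\ \otimes_D\ }KK_*(A_1\otimes A_2,B_1\otimes B_2)
$$
*is jointly continuous when each group has the Salinas topology.*

*Proof.* The topologies are given by invariant pseudometrics and the pairing is bilinear. It therefore suffices to consider sequences $x_n\to x$ and $y_n\to y$ of fixed degrees $i$ and $j$. By Theorem 3.3 there are classes
$$
X\in KK_i(A_1,c_0\otimes B_1\otimes D),\qquad Y\in KK_j(D\otimes A_2,c_0\otimes B_2)
$$
with $X(n)=x_n-x$ and $Y(n)=y_n-y$. Let
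$$
\delta:(c_0\otimes B_1)\otimes(c_0\otimes B_2)=C_0(\mathbb N\times\mathbb N,B_1\otimes B_2)\longrightarrow c_0\otimes B_1\otimes B_2
$$
be restriction to the diagonal. Identify $B_1\otimes c_0\otimes B_2$ with $c_0\otimes B_1\otimes B_2$, and put
$$
Z=X\otimes_Dy+x\otimes_DY+\delta_*(X\otimes_DY)\ \in\ KK_{i+j}(A_1\otimes A_2,\,c_0\otimes B_1\otimes B_2).
$$
The composite of $\delta$ with evaluation at $n$ is the tensor product of the two evaluations at $n$. So (K3) gives
$$
\begin{aligned}
Z(n)&=(x_n-x)\otimes_Dy+x\otimes_D(y_n-y)+(x_n-x)\otimes_D(y_n-y)\\
&=x_n\otimes_Dy_n-x\otimes_Dy.
\end{aligned}
$$
By Theorem 3.3 this sequence tends to zero. ∎

**Remark 4.2.** The topology goes back to Brown, Douglas and Fillmore [4]. It was developed by Brown [3] and Salinas [10] in connection with quasidiagonality. The earlier proofs of continuity proceed as follows.

Schochet [11] first proves separate continuity in Cuntz's picture of $KK$. He transfers it to the Salinas topology by comparing four topologies, which is where Zekri's results and $K$-nuclearity enter. He then shows that the Hausdorff quotients are Polish groups and obtains joint continuity by a category argument.

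Dadarlat [7, Theorem 3.5] proves the sequence criterion, with $C(\mathbb N\cup\{\infty\})$ in place of $c_0$, for a pseudometric defined by Cuntz pairs. That proof has three substantial inputs:

1. Thomsen's existence theorem for absorbing representations, with the resulting normal form for $KK$-classes [12].
2. The stable uniqueness theorem of Dadarlat and Eilers [8].
3. The persistence of absorption when the coefficient algebra is tensored with a unital nuclear algebra [7, Proposition 3.2], which rests on Kasparov's absorption theorem.

The identification with the Salinas topology is a further step in [7]. Absorption serves there to hold one representation constant along a sequence, so that strict convergence can be improved to norm convergence. In Theorem 3.3 the representations $\rho_n$ are allowed to vary freely, because Proposition 3.1 builds a suitable trivial extension out of each $\rho_n$ itself. None of the three inputs is then required.

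In related work, Willett and Yu [13] describe the topology by projections that almost commute with a strongly absorbing representation, and identify it using Dadarlat's criterion. Carrión and Schafhauser [5] prove the $E$-theory analogue of the criterion and of continuity by means of shape theory.

## 5. Consequences

We finish by checking that the other usual conventions lead to the same topology, so that Theorem 4.1 holds for them too.

**Corollary 5.1.** *Pairing in either variable with an invertible $KK$-class of either degree is an isomorphism of topological groups. In particular, the Bott isomorphisms $KK_0(A,B)\cong KK_1(A,SB)$ and $KK_1(A,B)\cong KK_0(SA,B)$ are homeomorphisms.*

*Proof.* Apply Theorem 4.1 to the class and to its inverse. ∎

Cuntz [6] associates to $A$ a separable $C^*$-algebra $qA$ and a bijection $[qA,B\otimes\mathcal K]\cong KK_0(A,B)$, natural in $B$. Here brackets denote homotopy classes of $*$-homomorphisms.

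**Proposition 5.2.** *Give spaces of $*$-homomorphisms the point-norm topology.*

1. *The Salinas topology on $KK_1(A,B)$ is the quotient topology from the space of extensions.*
2. *The Salinas topology on $KK_0(A,B)$ is the quotient topology from $\operatorname{Hom}(qA,B\otimes\mathcal K)$.*

*Proof.* A continuous surjection onto a pseudometric space is a quotient map if every convergent sequence lifts, together with any given limit, to a convergent sequence. Indeed, a set with closed preimage is then sequentially closed.

(1) The map $\tau\mapsto[\tau]$ is continuous by the definition of $\hat\mu$. Suppose that $x_n\to x$. Let $\theta$ be a completely positive contractive lift of an extension of class $x$. Choose $\varphi_n$ and $\sigma_n$ for the sequence $x_n-x$ as in the second half of the proof of Theorem 3.3. The extension
$$
\pi(\theta\oplus\sigma_1\oplus\sigma_2\oplus\cdots)
$$
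has class $x$. Replacing the single summand $\sigma_n$ by $\varphi_n$ gives an extension of class $x_n$. Its distance from the displayed one is at most $\mu(\varphi_n,\sigma_n)$, which tends to zero.

(2) Let $c=C(\mathbb N\cup\{\infty\})$. A convergent sequence $f_n\to f_\infty$ in $\operatorname{Hom}(qA,B\otimes\mathcal K)$ is the same thing as a $*$-homomorphism $qA\to c\otimes B\otimes\mathcal K$. By Cuntz's theorem, the resulting families $([f_n])_{n\le\infty}$ are exactly the families $(W(n))_{n\le\infty}$ with $W\in KK_0(A,c\otimes B)$. Split exactness [2, §19.5] gives
$$
KK_0(A,c\otimes B)\cong KK_0(A,c_0\otimes B)\oplus KK_0(A,B),
$$
where the second summand comes from the constant sequences. By Theorem 3.3, these families are therefore exactly the $(x_n)_{n\le\infty}$ with $x_n\to x_\infty$. This proves both continuity and the lifting property. ∎
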